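\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\y}{\mathbf{y}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\Bl}{\boldsymbol{\Lambda}}
\newcommand{\bn}{\boldsymbol{\nu}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of geometric ergodicity for Horseshoe Gibbs samplers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhattacharya, Khare and Pal proved that a two-block Gibbs sampler for linear regression with the Horseshoe prior is geometrically ergodic, under truncation or moment conditions on the prior of the global shrinkage parameter. We give a short, self-contained proof that works for every proper global prior, including the half-Cauchy. It rests on two elementary inequalities for the logarithms of the local shrinkage parameters, one for their full conditional density and one for their marginal posterior density. A telescoping sum turns these into a Poincar\'e inequality. No drift condition, moment calculation or bound on ridge estimators is needed. The same two inequalities give the corresponding theorems for two regularized Horseshoe priors, also under weaker assumptions.
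\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\y=\X\bb+\sigma\boldsymbol{\varepsilon}$, where $\X$ is a fixed $n\times p$ matrix of any rank and $\boldsymbol{\varepsilon}\sim\mathcal N_n(0,I_n)$. A standard prior for a sparse coefficient vector $\bb$ is the Horseshoe \cite{CPS}:
\begin{equation}\label{prior}
\begin{gathered}
\bb\mid\bl,\sigma^2,\tau^2\sim\mathcal N_p(0,\sigma^2\tau^2\Bl),\\
\lambda_j\sim C^+(0,1),\qquad \tau^2\sim\pi_\tau,\qquad \sigma^2\sim\text{Inverse-Gamma}(a,b).
\end{gathered}
\end{equation}
Here $a,b>0$, the variables in the second line are independent, $\bl=(\lambda_j^2)_{j=1}^p$ and $\Bl=\mathrm{diag}(\bl)$. The $\lambda_j^2$ are the local shrinkage parameters and $\tau^2$ is the global one.

The posterior is usually explored by Gibbs sampling. A Markov kernel $K$ with stationary distribution $\Pi$ is \emph{geometrically ergodic} if there are a finite function $R$ and a number $\gamma<1$ such that
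\[
\|K^m(x,\cdot)-\Pi\|_{\mathrm{TV}}:=\sup_F|K^m(x,F)-\Pi(F)|\le R(x)\,\gamma^m
\]
for every state $x$ and every $m\ge1$. This property is the usual route to central limit theorems and standard errors for Monte Carlo averages.

Johndrow, Orenstein and Bhattacharya \cite{JOB} proved geometric ergodicity of a two-block Horseshoe sampler, the JOB sampler, with truncated local and global parameters. Biswas et al.\ \cite{BBJJ} removed the local truncation, keeping $\pi_\tau$ compactly supported in $(0,\infty)$. Bhattacharya, Khare and Pal \cite{BKP} studied the sampler $K_{aug}$ obtained by adding the latent variables of \cite{MS} to the JOB sampler. Their main result, Theorem~2.1, states that $K_{aug}$ is geometrically ergodic under the following two assumptions.
\begin{enumerate}
\item $\pi_\tau$ has a finite moment of order $\delta/2$ for some $\delta\in(0.00162,0.22176)$.
\item $\pi_\tau$ vanishes near zero, or has a finite moment of order $-(p+\delta')/2$ for some $\delta'>0.00162$.
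\end{enumerate}
The second assumption excludes the common choice $\tau\sim C^+(0,1)$. Hamura \cite{Ham} later weakened or removed the negative moment condition for other samplers, built on reparametrizations of the model.

The proofs in \cite{JOB,BBJJ,BKP,Ham} use drift conditions. The one in \cite{BKP} carries fractional powers of $\lambda_j^2$ through five nested conditional expectations. It needs a numerical inequality between Gamma functions, bounds on conditional moments of $\tau^2$, and a uniform bound on generalized ridge estimators that takes five propositions. It then appeals to the theory of petite sets. The proof in \cite{BBJJ} also needs the ridge bound, together with moment estimates involving confluent hypergeometric functions and a minorization argument.

\medskip\noindent
{\bf Contribution \#1}: We prove that $K_{aug}$ is geometrically ergodic \emph{for every probability density $\pi_\tau$} (Theorem~\ref{thm:main}). This contains both cases of \cite[Theorem~2.1]{BKP}. To our knowledge, the half-Cauchy case is new for this sampler. The proof uses none of the ingredients just listed and quotes no convergence theorem. It does not even use the form of the updates of $\bb$, $\sigma^2$ and $\tau^2$. The idea is to work with $u_j=\log\lambda_j^2$. The update of $u$ alone shows that the Dirichlet form of the chain controls the increments of a function over unit steps. Since the posterior density of $u$ decays exponentially away from the origin, these increments can be summed along paths to control the variance.

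\medskip\noindent
{\bf Contribution \#2}: The other two theorems of \cite{BKP} concern the regularized priors of Piironen and Vehtari \cite{PV} and of Nishimura and Suchard \cite{NS}. Each follows from our argument in a few lines. We drop the moment assumption in the first (Theorem~\ref{thm:PV}) and the truncation assumption in the second (Theorem~\ref{thm:NS}).

\medskip
Several ingredients are known. The description of a two-block Gibbs sampler by conditional variances is classical \cite{LWK}, as is the passage from a spectral gap to total variation \cite{RR}. Summing along paths is the method of \cite{JS,DS}, extended to $\R^p$ in \cite{Yuen}. Local overlap of a kernel has been combined with isoperimetry of its target to analyze other data augmentation algorithms \cite{LZ,CQ}. Closest in spirit is Qin \cite{Qin}, who bounds the spectral gap of the chain of a single mixing scale through the isoperimetry of its logarithm. Finally, two observations in Lemma~\ref{lem:decay} are taken from the proof of \cite[Proposition~B.1]{BKP}: the response enters the marginal likelihood only through a factor bounded above and below, and the remaining factor is monotone in $\tau^2$.

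Section~\ref{sec:sampler} defines the sampler, and Sections~\ref{sec:poincare} and~\ref{sec:conv} prove the main theorem. Section~\ref{sec:reg} treats the regularized priors.

\section{Geometric ergodicity of the two-block Horseshoe sampler}\label{sec:hs}

For $u\in\R^p$ we write $|u|=\sum_j|u_j|$. The box $[0,u]$ is the set of $v\in\R^p$ such that each $v_j$ lies between $0$ and $u_j$, endpoints included, whatever the sign of $u_j$. The standard basis vectors are $\e_1,\dots,\e_p$.

\subsection{The sampler on the logarithmic scale}\label{sec:sampler}

Following \cite{MS}, add latent variables $\nu_j$ which, given everything else, are independent and $\text{Inverse-Gamma}(1,1+\lambda_j^{-2})$. The prior density of $(\lambda_j^2,\nu_j)$ is then proportional to
\[
(\lambda_j^2)^{-3/2}\,\nu_j^{-2}\exp\{-(1+\lambda_j^{-2})/\nu_j\}.
\]
Put $w=(\bb,\sigma^2,\bn,\tau^2)$. Multiplying by the normal prior density of $\beta_j$ shows that, given $w$ and $\y$, the $\lambda_j^2$ are independent and $\text{Inverse-Gamma}(1,r_j)$, where $r_j=1/\nu_j+\beta_j^2/(2\sigma^2\tau^2)$.

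We record $\bl$ through $u=(\log\lambda_j^2)_{j=1}^p\in\R^p$. This relabeling does not change total variation distances. Let $(W,U)$ have the posterior distribution $\Pi$ of $(w,u)$, and let $\mu$ be the law of $W$. The conditional and marginal densities of $U$ are
\begin{equation}\label{q}
q(u\mid w)=\prod_{j=1}^p r_je^{-u_j}\exp(-r_je^{-u_j}),\qquad
\pi(u)=\int q(u\mid w)\,\mu(dw)>0 .
\end{equation}
The kernel $K_{aug}$ of \cite{BKP} is the two-block Gibbs sampler for $\Pi$. It moves from $(w_0,u_0)$ to $(w,u)$ in two steps.
\begin{enumerate}
\item Draw $w$ from its conditional posterior given $u_0$, which by Bayes' formula is $q(u_0\mid w)\,\mu(dw)/\pi(u_0)$.
\item Draw $u$ from $q(\cdot\mid w)$.
\end{enumerate}

By \eqref{q}, the function $e^{u_1+\dots+u_p}q(u\mid w)$ is nondecreasing in each $u_j$. This is the first of our two inequalities:
\begin{equation}\label{A}
q(u\mid w)\le e^{|h|}\,q(u+h\mid w)\qquad\text{for all }h\in[0,\infty)^p. \tag{A}
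\end{equation}
Multiplying \eqref{A} by $e^{-|h|}$ and integrating over $h\in[0,\infty)^p$ gives $q\le1$. Hence $\pi\le1$ as well.

\subsection{A Poincar\'e inequality for the $u$-chain}\label{sec:poincare}

The second inequality concerns the marginal density.

\begin{lem}\label{lem:decay}
For every probability density $\pi_\tau$ there is a constant $C<\infty$ such that
\begin{equation}\label{B}
\pi(u)\le C\,e^{-|u-v|/2}\,\pi(v)\qquad\text{for all }u\in\R^p\text{ and }v\in[0,u]. \tag{B}
\end{equation}
\end{lem}

\begin{proof}
Write $\asymp$ when the ratio of two quantities stays between positive constants. The prior density of $u$ is proportional to $\prod_j 1/\cosh(u_j/2)\asymp e^{-|u|/2}$. Given $u$, $\sigma^2$ and $\tau^2=t$, the response is $\mathcal N_n(0,\sigma^2M)$, where
\[
M=M_{t,u}=I_n+t\,\X\,\mathrm{diag}(e^{u_1},\dots,e^{u_p})\,\X^T .
\]
Integrating out $\sigma^2$ gives a likelihood proportional to
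\begin{equation}\label{lik}
(\det M)^{-1/2}\bigl(b+\tfrac12\y^TM^{-1}\y\bigr)^{-(a+n/2)}\asymp(\det M)^{-1/2},
\end{equation}
since $0\le\y^TM^{-1}\y\le\y^T\y$. Therefore
\begin{equation}\label{marg}
\pi(u)\asymp e^{-|u|/2}L(u),\qquad L(u)=\int_0^\infty(\det M_{t,u})^{-1/2}\,\pi_\tau(t)\,dt .
\end{equation}
For $v\in[0,u]$ we have $|u|-|v|=|u-v|$, so it suffices to bound $L(u)/L(v)$.

Let $T$ be a median of $\pi_\tau$, and let $\bar\omega$ be the largest eigenvalue of $\X\X^T$. Since $e^{v_j}\le e^{u_j}+1$, for $t\le T$ we have, in the positive semidefinite order,
\[
M_{t,v}\preceq M_{t,u}+T\bar\omega I_n\preceq(1+T\bar\omega)M_{t,u}.
\]
Also, $(\det M_{t,u})^{-1/2}$ is nonincreasing in $t$, so the range $t\le T$ contributes at least half of $L(u)$. Thus
\[
L(u)\le2\int_0^T(\det M_{t,u})^{-1/2}\,\pi_\tau(t)\,dt\le2(1+T\bar\omega)^{n/2}L(v).\qedhere
\]
\end{proof}

From here on we use only \eqref{A}, \eqref{B} and the positivity of $\pi$. For a bounded measurable $f:\R^p\to\R$, put
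\[
\|f\|^2=\E\bigl[f(U)^2\bigr],\qquad g(w)=\int f(u)\,q(u\mid w)\,du,\qquad
\mathcal E(f)=\E\bigl[(f(U)-g(W))^2\bigr].
\]

\begin{lem}\label{lem:poincare}
There is a constant $\kappa\in(1,\infty)$ such that $\mathrm{Var}\,f(U)\le\kappa\,\mathcal E(f)$ for every bounded measurable $f$.
\end{lem}

\begin{proof}
\emph{Unit steps.} Let $\Delta_jf(u)=f(u+\e_j)-f(u)$. By \eqref{A} and a shift of the variable of integration,
\[
\E\bigl[(f(U+\e_j)-g(W))^2\bigr]\le e\iint\bigl(f(u+\e_j)-g(w)\bigr)^2q(u+\e_j\mid w)\,du\,\mu(dw)=e\,\mathcal E(f).
\]
The triangle inequality gives $\|\Delta_jf\|\le(1+\sqrt e)\sqrt{\mathcal E(f)}\le3\sqrt{\mathcal E(f)}$.

\smallskip
\emph{The central cube.} Let $Q=[-1,1]^p$ and $u_*=(-1,\dots,-1)$. Let $\bar f$ be the Lebesgue average of $f$ over $Q$, which minimizes $s\mapsto\int_Q(f-s)^2du$. By \eqref{A}, $q(u\mid w)\ge e^{-2p}q(u_*\mid w)$ for $u\in Q$. Hence
\[
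\mathcal E(f)\ge e^{-2p}\int q(u_*\mid w)\int_Q\bigl(f(u)-g(w)\bigr)^2du\,\mu(dw)\ge e^{-2p}\,\pi(u_*)\int_Q(f-\bar f)^2\,du .
\]
Since $\pi\le1$, the two estimates show that $H=\one_Q|f-\bar f|+\sum_j|\Delta_jf|$ satisfies
\begin{equation}\label{H}
\|H\|\le\bigl(e^p\pi(u_*)^{-1/2}+3p\bigr)\sqrt{\mathcal E(f)} .
\end{equation}

\smallskip
\emph{Paths.} Start at any $u\in\R^p$. As long as some coordinate exceeds $1$ in absolute value, move the first such coordinate one unit towards zero. This path ends in $Q$ and visits distinct points of $[0,u]\cap(u+\Z^p)$. Each step joins two visited points of the form $v$ and $v+\e_j$, and no pair $(v,j)$ occurs twice. By telescoping, $|f(u)-\bar f|$ is at most the sum of $H(v)$ over the visited points $v$. Applying \eqref{B} at each of them gives
\[
\sqrt{\pi(u)}\,|f(u)-\bar f|\le\sqrt C\sum_{k\in\Z^p}e^{-|k|/4}\sqrt{\pi(u+k)}\,H(u+k).
\]
Every translate of $\sqrt\pi\,H$ has norm $\|H\|$ in $L^2(\R^p,du)$. So the triangle inequality in that space yields
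\[
\sqrt{\mathrm{Var}\,f(U)}\le\|f-\bar f\|\le\sqrt C\,\Bigl(\sum_{k\in\Z^p}e^{-|k|/4}\Bigr)\|H\| .
\]
The sum is finite, and \eqref{H} completes the proof.
\end{proof}

\subsection{Convergence from every starting point}\label{sec:conv}

\begin{thm}\label{thm:main}
Let $\pi_\tau$ be any probability density on $(0,\infty)$. Then $K_{aug}$ is geometrically ergodic. More precisely, with $\gamma=(1-1/\kappa)^{1/2}\in(0,1)$,
\[
\bigl\|K_{aug}^m\bigl((w_0,u_0),\cdot\bigr)-\Pi\bigr\|_{\mathrm{TV}}\le\pi(u_0)^{-1/2}\,\gamma^{m-1}
\]
for every starting state $(w_0,u_0)$ and every $m\ge1$.
\end{thm}

\begin{proof}
The transition operator of the $u$-chain is
\[
Pf(u)=\E[g(W)\mid U=u]=\frac1{\pi(u)}\int g(w)\,q(u\mid w)\,\mu(dw).
\]
Let $f$ be bounded with $\E f(U)=0$; then $Pf$ has the same two properties. As $g(W)=\E[f(U)\mid W]$, Lemma~\ref{lem:poincare} gives
\[
\E\bigl[g(W)^2\bigr]=\|f\|^2-\mathcal E(f)\le\gamma^2\|f\|^2 .
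\]
By Jensen's inequality, $\pi(u)\,(Pf(u))^2\le\int g(w)^2q(u\mid w)\,\mu(dw)$ for every $u$. Integrating over $u$ gives $\|Pf\|\le\gamma\|f\|$. Using $q\le1$ instead gives $|Pf(u)|\le\pi(u)^{-1/2}\gamma\|f\|$. Together these imply
\begin{equation}\label{iterate}
|P^mf(u)|\le\pi(u)^{-1/2}\,\gamma^m\,\|f\|\qquad\text{for all }u\in\R^p\text{ and }m\ge1 .
\end{equation}

Now fix a measurable set $F$ of states, and take $f(u)=K_{aug}((w,u),F)-\Pi(F)$. This function does not depend on $w$, is at most $1$ in absolute value, and has mean zero because $\Pi$ is stationary. By the Markov property,
\[
K_{aug}^m\bigl((w_0,u_0),F\bigr)-\Pi(F)=P^{m-1}f(u_0).
\]
For $m\ge2$ the claim follows from \eqref{iterate}. For $m=1$ it holds because $\pi\le1$.
\end{proof}

\begin{remark}
The theorem also holds for the JOB sampler, which omits $\bn$. The density $\pi$ is unchanged. Off the null set where some $\beta_j=0$, the $u_j$ are conditionally independent with densities proportional to
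\[
(1+e^{u_j})^{-1}\exp\{-e^{-u_j}\beta_j^2/(2\sigma^2\tau^2)\}.
\]
This expression times $e^{u_j}$ is increasing in $u_j$, so \eqref{A} holds.
\end{remark}

\begin{remark}
As in \cite[Theorem~2.1]{BKP}, both blocks are drawn exactly. Versions that update $\tau^2$ by a Metropolis step are not covered. The lower bound on $1-\gamma$ supplied by the proof decays at least exponentially in $p$, so it is not a practical mixing time estimate.
\end{remark}

\section{Geometric ergodicity of the regularized Horseshoe samplers}\label{sec:reg}

For each prior in this section, the sampler of \cite{BKP} uses the latent variables $\bn$ and the two blocks $w$ and $u$ of Section~\ref{sec:sampler}. We keep the notation $q$ and $\pi$ for the corresponding densities, which are again positive. It suffices to verify \eqref{A} and \eqref{B}.

\subsection{The prior of Piironen and Vehtari}\label{sec:PV}

Fix $c>0$. The prior of \cite{PV} replaces the conditional variance $\sigma^2\tau^2\lambda_j^2$ of $\beta_j$ in \eqref{prior} by $\sigma^2d_j$, where $d_j=(c^{-2}+\tau^{-2}\lambda_j^{-2})^{-1}\le c^2$. The calculation that gave \eqref{q} now gives
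\begin{equation}\label{qreg}
q(u\mid w)\propto\prod_{j=1}^p\bigl(1+\tau^2e^{u_j}/c^2\bigr)^{1/2}\,e^{-u_j}\exp(-r_je^{-u_j}).
\end{equation}
The new factors are increasing in $u_j$, so \eqref{A} holds. The matrix in \eqref{lik} becomes $M=I_n+\X\,\mathrm{diag}(d_1,\dots,d_p)\X^T$, and $I_n\preceq M\preceq(1+c^2\bar\omega)I_n$. The likelihood \eqref{lik} therefore lies between positive constants. Hence $\pi(u)\asymp e^{-|u|/2}$, which gives \eqref{B}. This proves the following extension of \cite[Theorem~3.1]{BKP}.

\begin{thm}\label{thm:PV}
The two-block Gibbs sampler $K_{aug,reg}$ for this prior is geometrically ergodic for every probability density $\pi_\tau$.
\end{thm}

\subsection{The variant of Nishimura and Suchard}

We take the prior of \cite{NS} in the form used in \cite[Section~3.3]{BKP}. It differs from that of Section~\ref{sec:PV} in one respect. Given $\tau^2=t$, the half-Cauchy density of each $\lambda_j$ is multiplied by $z(t)(1+t\lambda_j^2/c^2)^{-1/2}$, where $z(t)$ is the normalizing factor. This cancels the new factors in \eqref{qreg}. So $q$ is given by \eqref{q}, and \eqref{A} holds.

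The likelihood is the same as in Section~\ref{sec:PV}, and therefore
\[
\pi(u)\asymp e^{-|u|/2}\int_0^\infty\prod_{j=1}^p\bigl(1+te^{u_j}/c^2\bigr)^{-1/2}\,z(t)^p\,\pi_\tau(t)\,dt .
\]
The half-Cauchy law gives mass $1/2$ to $(0,1)$, so $z(t)\le2(1+t/c^2)^{1/2}$. Thus $z^p\pi_\tau$ is integrable whenever $\pi_\tau$ has a finite moment of order $p/2$. In that case the last display is \eqref{marg}, with $\X$ replaced by $c^{-1}I_p$ and $\pi_\tau$ by the density proportional to $z^p\pi_\tau$. The proof of Lemma~\ref{lem:decay} derives \eqref{B} from \eqref{marg} for any matrix and any density. We obtain the following extension of \cite[Theorem~3.2]{BKP}.

\begin{thm}\label{thm:NS}
If $\int_0^\infty t^{p/2}\pi_\tau(t)\,dt<\infty$, then the two-block Gibbs sampler $\tilde K_{aug,reg}$ for this prior is geometrically ergodic.
\end{thm}

\end{document}
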